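# Quantum quenches of ion Coulomb crystals beyond the harmonic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-dependent potential acting on one ion can quench a chain through the linear-zigzag instability. The visibility of the resulting Ramsey signal was calculated in [Phys. Rev. A **86**, 032104 (2012)] for harmonic vibrations. Here it is derived from the full Coulomb Hamiltonian, for any finite chain with a continuous transition, with an error bound that is uniform across the critical point. The visibility is the echo of a single quartic oscillator times an explicit factor due to the other modes. For quenches starting in the zigzag phase the harmonic result fails at leading order. The revival period is an elliptic integral, which is finite at the instability and diverges at twice the critical detuning. The revival heights are obtained in closed form and, close to the transition, are independent of the number of ions.

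## I. Introduction

The coherence of a spin coupled to a many-body system is a sensitive probe of a phase transition [1]. Ion crystals are well suited to such measurements, since they possess a tunable structural instability [2] and single ions can be interrogated by Ramsey interferometry [3].

Reference [4] proposed making the transverse confinement of one ion depend on its internal state, so that a laser pulse creates a superposition of a zigzag and a linear chain. Rydberg excitation has a similar effect [5], and its spectroscopic signature has been observed [6]. Baltrusch, Cormick and Morigi derived the visibility for an arbitrary number of ions [7] and extended the result to thermal states [8]. They found revivals at the period of the soft normal mode, which diverges at the instability. Both calculations expand each potential to second order about its own minimum. They exclude the critical region and give no error estimate.

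Several anharmonic ingredients are known. A quartic potential for the zigzag mode has been obtained by adiabatic elimination and tested spectroscopically [9,10]. Scaling laws for the critical echo were found in other models [11]. Revivals of a wave packet with one anharmonic degree of freedom decay algebraically [12,13]. Mean-field quenches of a quartic potential have an elliptic period that diverges on a separatrix [14,15]. These works do not determine the echo of the crystal, which is sensitive to a fraction of a phonon in any of its modes.

In this paper we determine that echo for the exact Coulomb dynamics. The main result is Eq. (3.20), which leads to the revival law (4.5). The derivation combines Hepp's expansion about a classical trajectory [16] with an adiabatic elimination of the kind used for constrained quantum systems [17]. The main task is to keep both uniform when the soft frequency vanishes.

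Section II introduces the signal and the parameters. Section III contains the model and the evaluation of the visibility. The revivals are discussed in Sec. IV, and Sec. V concludes. The appendices supply the estimates used in Sec. III.

## II. Ramsey interferometry close to the instability

We consider $N$ ions of mass $m_0$ and charge $e_0$ in the $x$-$y$ plane, with trap frequencies $\nu_x$ and $\nu_y$. The linear chain becomes unstable at $\nu_y=\nu_c$. One ion, labelled $c$, has internal states $|g\rangle$ and $|e\rangle$. In $|e\rangle$ its squared transverse frequency is shifted by $\nu_{\rm dip}^2$. As in Ref. [7], we define

$$g=\frac{\nu_y^2-\nu_c^2}{\nu_c^2},\qquad \Delta=\frac{\nu_{\rm dip}^2}{\nu_c^2}.$$

Time is measured in units of $1/\nu_x$ and length in units of $l_0=(e_0^2/4\pi\epsilon_0m_0\nu_x^2)^{1/3}$. Planck's constant then becomes $h=\hbar/(m_0\nu_xl_0^2)$. For $^9{\rm Be}^+$ at $\nu_x=2\pi\times1$ MHz, $h=2.1\times10^{-5}$.

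Two short recoil-free pulses separated by a time $t$ give fringes of visibility

$$\mathcal V(t)=\left|{\rm Tr}\left[\rho_0\,e^{iH_gt/h}e^{-iH_et/h}\right]\right|.\tag{2.1}$$

Here $\rho_0$ is the initial motional state and $H_s$, with $s=g,e$, is the motional Hamiltonian in state $|s\rangle$.

The distance from the critical point is measured by

$$\varepsilon_g=\max(|g|^{1/2},h^{1/3}),\qquad \varepsilon=\max(\varepsilon_g,|\Delta|^{1/2}).\tag{2.2}$$

We also use

$$\kappa=(\varepsilon/\varepsilon_g)^{1/2}\ge1,\qquad \eta=h/\varepsilon^3\le\kappa^{-6}.\tag{2.3}$$

The zigzag mode moves on the time scale $1/\varepsilon$. We take $0\le t\le\tau_0/\varepsilon$, with $\tau_0$ arbitrary but fixed.

Throughout, $\varepsilon$ is sufficiently small. Constants $C$, including those in $O(\cdot)$, may depend on $N$, $\tau_0$ and the moment bounds of the initial state. They do not depend on $g$, $\Delta$ or $h$.

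## III. Theoretical model

### A. Hamiltonian

The Hamiltonians are $H_s=-\frac{h^2}{2}\nabla^2+V_s$, with

$$V_g=\frac12\sum_i\left[x_i^2+\alpha_c(1+g)y_i^2\right]+\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|},\qquad V_e=V_g+\frac{\alpha_c\Delta}{2}y_c^2,\tag{3.1}$$

and $\alpha_c=\nu_c^2/\nu_x^2$. Let $V_c$ denote $V_g$ at $g=0$, measured from the energy of the linear chain.

We assume that exactly one normal mode of this chain has zero frequency. Its coordinate is $Q=\sum_ib_iy_i$, with $\sum_i b_i^2=1$. The other $2N-1$ modes, called *stiff*, have coordinates $z_k$ and frequencies $\omega_k>0$. Each is either axial or transverse. We write $y_c=b_cQ+\sum_kM_kz_k$, so that $M_k=0$ for axial modes.

The anharmonic coefficients we need are the following derivatives at the linear chain:

$$\zeta_k=-\frac{\partial_Q^2\partial_kV_c}{2\omega_k^2},\qquad \Lambda_{jk}=\partial_Q\partial_j\partial_kV_c,\qquad \lambda=\frac{\partial_Q^4V_c}{6}-2\sum_k\omega_k^2\zeta_k^2 .\tag{3.2}$$

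The potential is invariant under the reflection $\Pi:y_i\to-y_i$. Hence $\zeta$ is purely axial, and $\Lambda$ only connects axial with transverse modes. In particular $\Lambda_{kk}=0$.

Our second assumption is $\lambda>0$. The two assumptions say that the transition is continuous and driven by a single mode. Appendix D verifies them for $N=3$, and Ref. [10] lists $\lambda$ for $N=3,4,5$.

### B. Zigzag Hamiltonians and initial states

We replace $z$ by

$$w=z-\zeta Q^2 .$$

This change of variables has unit Jacobian. If $P$ and $\pi$ are the momenta conjugate to $Q$ and $w$, the kinetic energy is exactly $\frac12(P-2Q\,\zeta\cdot\pi)^2+\frac12\pi^2$.

The result will involve the one-dimensional Hamiltonians

$$H_s^{\rm zz}=\frac{P^2}2+\frac{\mu_s}2Q^2+\frac\lambda4Q^4,\qquad \mu_g=\alpha_cg,\qquad \mu_e=\alpha_c(g+b_c^2\Delta).\tag{3.3}$$

The potential of $H_g^{\rm zz}$ has a minimum at $Q_0=[\max(-\mu_g,0)/\lambda]^{1/2}$. We denote the corresponding exact minimum of $V_g$ by $(Q_*,w_*)$.

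The initial state is $\varrho\otimes\rho_{\rm th}$, translated by $(Q_*-Q_0,w_*)$, where:

- $\varrho$ is any state of the zigzag mode in which all moments of $(Q-Q_0)\sqrt{\varepsilon_g/h}$ and $P/\sqrt{h\varepsilon_g}$ are bounded independently of the parameters.
- $\rho_{\rm th}$ is a product of thermal states of the oscillators $w_k$, with fixed occupations $\bar n_k\ge0$.

If some $\bar n_k$ is positive, we also assume that no axial frequency equals a transverse one and that $\omega_j+\omega_k\ne\omega_l$ for all $j,k,l$. This holds for $N=3$. No such condition is needed when all $\bar n_k$ vanish.

These states include the anharmonic ground state. Let $\Psi_0$ and $\Psi_1$ be the lowest even and odd eigenstates of $H_g$ on a small fixed neighbourhood of the ordered chain, with Dirichlet conditions. Let $\varphi_0$ and $\varphi_1$ be those of $H_g^{\rm zz}$. Appendix C shows that, up to $O(\varepsilon_g)$ in norm, the following states have the above form with $\bar n_k=0$:

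- for $g\ge0$, the state $\Psi_0$, with zigzag factor $\varphi_0$;
- for $g<0$, the symmetry-broken state $(\Psi_0+\Psi_1)/\sqrt2$, with zigzag factor $\varphi_R=(\varphi_0+\varphi_1)/\sqrt2$.

They replace the Gaussian initial states of Ref. [7].

### C. Separation of time scales

Give $Q$ the weight $1$ and $w$ the weight $3/2$. The term $Q^2w$ in $V_c$ cancels by the choice of $\zeta$, while $Q^3$ and $Q^5$ are forbidden by symmetry. Taylor's formula gives

$$\begin{aligned}V_c={}&\tfrac12\sum_k\omega_k^2w_k^2+\tfrac\lambda4Q^4+\tfrac12Q\,w\cdot\Lambda w+Q^3f\cdot w+W_3(w)\\&+Q^2W_2(w)+Q^4\tilde f\cdot w+Q\tilde W_3(w)+W_{\rm rest}.\end{aligned}\tag{3.4}$$

Here $f,\tilde f$ are constant vectors and $W_j,\tilde W_j$ are homogeneous polynomials of degree $j$. We temporarily cut $V_c$ off smoothly outside a fixed neighbourhood of the chain; Appendix B removes the cutoff. Then $W_{\rm rest}$ is a sum of monomials of weight at least $6$, multiplied by functions that are bounded together with all their derivatives.

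We now set

$$Q=\varepsilon q,\quad P=\varepsilon^2p,\quad w=\varepsilon^{3/2}u,\quad \pi=\varepsilon^{3/2}v,\quad \tau=\varepsilon t,$$

and write $X=(q,p)$, $Y=(u,v)$ and $Z=(X,Y)$. Each conjugate pair has commutator $i\eta$. The Schrödinger equation becomes $i\eta\partial_\tau\Psi=\mathcal H_s\Psi$, with

$$\mathcal H_s=\frac{F(Y)}\varepsilon+\mathcal K_s(X)+\frac q2\,u\cdot\Lambda u+\varepsilon^{1/2}\left[\ell_s(X)\cdot Y+W_3(u)\right]+\varepsilon R_s .\tag{3.5}$$

Products are symmetrically ordered, $\mathcal K_s=H_s^{\rm zz}/\varepsilon^4$, and

$$\begin{aligned}F&=\tfrac12\sum_k(v_k^2+\omega_k^2u_k^2)=\tfrac12Y\cdot\mathsf FY,\\ \ell_g\cdot Y&=q^3f\cdot u-2qp\,\zeta\cdot v,\\ \ell_e\cdot Y&=\ell_g\cdot Y+(\alpha_c\Delta/\varepsilon^2)\,b_c\,q\,M\cdot u .\end{aligned}\tag{3.6}$$

The remainder has the form

$$R_s=R_s^{(2)}+\varepsilon^{1/2}\left[q^4\tilde f\cdot u+q\tilde W_3(u)\right]+\varepsilon R'(q,u).\tag{3.7}$$

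The polynomial $R_s^{(2)}$ has bounded coefficients and is homogeneous of degree two in $Y$. The function $R'$ has vanishing gradient at the origin. It and its derivatives are polynomially bounded, uniformly in $\varepsilon$.

The only large term in Eq. (3.5) is $F/\varepsilon$, which is quadratic and generates rotations. This is why the following estimates are uniform.

### D. Classical motion after the quench

Let $Z_s(\tau)$ be the exact classical trajectory of $\mathcal H_s$ that starts at rest at $(Q_*,w_*)$. Thus $Z_g$ is constant. Let $\bar X_s=(\bar q_s,\bar p_s)$ be the trajectory of $\mathcal K_s$ starting at $X_0=(q_0,0)$, where $q_0=Q_0/\varepsilon=O(\kappa^{-2})$. Since the origin is a fixed point, $\bar X_s=O(q_0)$.

The equilibrium conditions give $Q_*=Q_0[1+O(g)]$ and $w_{*k}=-f_kQ_0^3/\omega_k^2+O(\varepsilon_gQ_0^3)$. Therefore

$$Z_g=\left(X_0,\,-\varepsilon^{3/2}\mathsf F^{-1}\ell_g(X_0)\right)+O(\varepsilon^2q_0).\tag{3.8}$$

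Let $J$ be the symplectic matrix. We define $\bar Y(\tau)$ by the linear equation

$$\dot{\bar Y}=J\left[(\varepsilon^{-1}\mathsf F+\bar q_e\Lambda)\bar Y+\varepsilon^{1/2}\ell_e(\bar X_e)+\varepsilon^{3/2}\bar q_e^4\tilde f\right],$$

with $\bar Y(0)=-\varepsilon^{3/2}\mathsf F^{-1}\ell_g(X_0)$. Here $\Lambda$ and $\tilde f$ involve only the $u$ components.

Substituting $\bar Y=\varepsilon^{3/2}[\Upsilon-\mathsf F^{-1}\ell_e(\bar X_e)]$ gives

$$\dot\Upsilon=J(\varepsilon^{-1}\mathsf F+\bar q_e\Lambda)\Upsilon+r(\tau),$$

where $r$, $\dot r$ and $\Upsilon(0)$ are $O(q_0)$. The large term conserves $F$, so Gronwall's inequality yields $\Upsilon=O(q_0)$.

We introduce the complex amplitudes $a_k[Y]=\sqrt{\omega_k/2}\,(u_k+iv_k/\omega_k)$. In the frame rotating with $F/\varepsilon$, one integration by parts shows that each oscillating term contributes $O(\varepsilon q_0)$. The terms that do not oscillate are described by the matrix

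$$\Gamma_{jk}=\Lambda_{jk}/(2\omega_j)\ \text{ if }\omega_j=\omega_k,\qquad \Gamma_{jk}=0\ \text{ otherwise}.$$

Hence $a[\Upsilon(\tau)]=e^{-i\Phi}a[\Upsilon(0)]+O(\varepsilon q_0)$, with

$$\Phi(t)={\rm diag}(\omega_k)\,t+\Gamma\int_0^{\varepsilon t}\bar q_e\,d\tau .\tag{3.9}$$

By Eq. (3.6), the initial amplitudes satisfy $\varepsilon^{3/2}\eta^{-1/2}a_k[\Upsilon(0)]=\beta_k$, where

$$\beta_k=\frac{\alpha_c\Delta\,b_cM_kQ_0}{\sqrt{2h\omega_k^3}} .\tag{3.10}$$

Since $\bar Y=O(\varepsilon^{3/2}q_0)$, Eqs. (3.5) and (3.7) show that $(\bar X_e,\bar Y)$ solves Hamilton's equations up to $O(\varepsilon^2q_0)$. Gronwall's inequality in the norm $(|X|^2+2F)^{1/2}$ then gives

$$Z_e=(\bar X_e,\bar Y)+O(\varepsilon^2q_0).\tag{3.11}$$

In particular $Y_s=O(\varepsilon^{3/2})$. The relative displacement $d=\eta^{-1/2}a[Y_e-Y_g]$ of the stiff modes is

$$d=(e^{-i\Phi}-1)\beta+O(\varepsilon^2\eta^{-1/2})+O\!\left(\varepsilon^{3/2}\eta^{-1/2}|\bar X_e-X_0|\right).\tag{3.12}$$

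### E. Evolution of the quantum state

Let $\mathcal D(Z_s)$ be the unitary operator that implements $Z=Z_s+\eta^{1/2}\hat Z$, so that the new conjugate pairs have commutator $i$. We write $\Psi=e^{i\vartheta_s}\mathcal D(Z_s)\chi$.

The phase $\vartheta_s(\tau)$, which is independent of the state, removes the constant term of the Hamiltonian. Hamilton's equations remove the linear term. What remains is $i\partial_\tau\chi=G_s\chi$, with

$$G_s=\eta^{-1}\left[\mathcal H_s(Z_s+\eta^{1/2}\hat Z)-\mathcal H_s(Z_s)-\eta^{1/2}\nabla\mathcal H_s(Z_s)\cdot\hat Z\right].$$

We do not expand in $\eta$, which equals one in the critical region. Instead we split

$$G_s=\varepsilon^{-1}\hat F+G_s^0+B_s+\mathcal R_s,\tag{3.13}$$

where $\hat F=F(\hat Y)$ and

$$\begin{aligned}G_s^0&=\frac{\hat p^2}2+\frac12\left(\frac{\mu_s}{\varepsilon^2}+3\lambda\bar q_s^2\right)\hat q^2+\lambda\eta^{1/2}\bar q_s\hat q^3+\frac{\lambda\eta}4\hat q^4,\\ B_s&=\tfrac12(\bar q_s+\eta^{1/2}\hat q)\,\hat u\cdot\Lambda\hat u+(\varepsilon\eta)^{1/2}W_3(\hat u)\\&\quad+(\varepsilon/\eta)^{1/2}\left[\ell_s(\bar X_s+\eta^{1/2}\hat X)-\ell_s(\bar X_s)\right]\cdot\hat Y .\end{aligned}$$

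The propagator $U_s^0(\tau)$ of $G_s^0$ is the exact evolution under $H_s^{\rm zz}$, seen from the frame moving with $\bar X_s$. Mixed states are treated by purification.

The operator $B_s$ is not small, but it averages out. Decompose it into a finite sum $\sum_\nu B_{s,\nu}$ with $[\hat F,B_{s,\nu}]=\nu B_{s,\nu}$.

Under the nonresonance condition of Sec. III B, $B_{s,0}=0$. Without that condition, $B_{s,0}$ still annihilates the stiff vacuum. Indeed, it commutes with $\hat F$, so it acts on the nondegenerate vacuum through its vacuum expectation value. This value vanishes for the terms odd in $\hat Y$, and for $\hat u\cdot\Lambda\hat u$ because $\Lambda_{kk}=0$.

Define

$$\chi^0=U_s^0e^{-i\hat Ft}\chi(0),\qquad S=-\sum_{\nu\ne0}B_{s,\nu}/\nu .$$

Using $B_{s,0}\chi^0=0$, we find

$$(i\partial_\tau-G_s)(1+\varepsilon S)\chi^0=\varepsilon\left(i\dot S-[G_s^0,S]-B_sS\right)\chi^0-\mathcal R_s(1+\varepsilon S)\chi^0 .\tag{3.14}$$

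Appendix B shows that the right-hand side and $\varepsilon S\chi^0$ both have norm $O(\varepsilon+\varepsilon^2\kappa^2)$. Duhamel's formula therefore gives

$$e^{-iH_st/h}\Psi(0)=e^{i\vartheta_s}\mathcal D(Z_s)\,U_s^0e^{-i\hat Ft}\chi(0)+O(\varepsilon+\varepsilon^2\kappa^2).\tag{3.15}$$

### F. Evaluation of the visibility

We insert Eq. (3.15) into Eq. (2.1). Up to a phase, $\mathcal D(Z_g)^\dagger\mathcal D(Z_e)$ is a displacement by $\eta^{-1/2}(Z_e-Z_g)$. Its stiff part has a Gaussian thermal average, so that

$$\mathcal V=\left|{\rm Tr}\left[\varrho\,U_g^{0\dagger}D(\xi)U_e^0\right]\right|e^{-\sum_k(\bar n_k+1/2)|d_k|^2}+O(\varepsilon+\varepsilon^2\kappa^2).\tag{3.16}$$

Here $D(\xi)$ displaces $\hat X$ by $\xi=\eta^{-1/2}(X_e-X_g)$.

We first replace $\xi$ by $\bar\xi=\eta^{-1/2}(\bar X_e-X_0)$. Appendix A shows that $\hat X$ has size $O(\kappa)$ on the evolved states. By Eqs. (3.8) and (3.11), the replacement costs $O(\kappa q_0\varepsilon^2\eta^{-1/2})=O(\varepsilon^2\eta^{-1/2})$. The first factor then equals

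$$\mathcal V_{\rm zz}(t)=\left|{\rm Tr}\left[\varrho\,e^{iH_g^{\rm zz}t/h}e^{-iH_e^{\rm zz}t/h}\right]\right|.\tag{3.17}$$

Next, the identity $[\hat X,D(\bar\xi)]=\bar\xi D(\bar\xi)$ implies

$$|\bar\xi|\,\mathcal V_{\rm zz}\le C\kappa .\tag{3.18}$$

The Gaussian in Eq. (3.16) is a Lipschitz function of $d$. The last term of Eq. (3.12) therefore changes the product by at most $C\varepsilon^{3/2}\kappa\le C(\varepsilon+\varepsilon^2\kappa^2)$. The leading term of Eq. (3.12) gives

$$\mathcal V_{\rm st}(t)=\exp\Big\{-\sum_k(\bar n_k+\tfrac12)\big|[(1-e^{-i\Phi(t)})\beta]_k\big|^2\Big\}.\tag{3.19}$$

Finally, $\varepsilon^2\kappa^2\le\varepsilon^2\eta^{-1/2}=\varepsilon^{7/2}h^{-1/2}$ by Eq. (2.3). For all the initial states of Sec. III B and all $0\le t\le\tau_0/\varepsilon$, we obtain

$$\boxed{\ \left|\mathcal V(t)-\mathcal V_{\rm zz}(t)\,\mathcal V_{\rm st}(t)\right|\le C\left(\varepsilon+\frac{\varepsilon^{7/2}}{h^{1/2}}\right).\ }\tag{3.20}$$

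Unless an axial and a transverse frequency coincide, $\Gamma=0$ and

$$\mathcal V_{\rm st}=\exp\Big[-\sum_k(2\bar n_k+1)\beta_k^2(1-\cos\omega_kt)\Big].\tag{3.21}$$

The error in Eq. (3.20) vanishes as $h\to0$ whenever $|g|,|\Delta|\ll h^{2/7}$. The signs and the ratio of $g$ and $\Delta$ are arbitrary, and either Hamiltonian may be exactly critical.

## IV. Anharmonic revivals at the linear-zigzag transition

We first consider the ground state. Rescaling $Q$ by $(h^2/\lambda)^{1/6}$ in Eq. (3.17) gives

$$\mathcal V_{\rm zz}=\mathcal F\!\left(\frac{\mu_g}{(\lambda h)^{2/3}},\frac{\mu_e}{(\lambda h)^{2/3}},(\lambda h)^{1/3}t\right),\tag{4.1}$$

where $\mathcal F$ depends neither on $N$ nor on the ion species. Since $\beta_k^2=O(\varepsilon^6/h)$, this function is the entire signal for $|g|,|\Delta|\ll h^{1/3}$. In the quantum critical region $|g|,|\Delta|\lesssim h^{2/3}$, the error is $O(h^{1/3})$.

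We now evaluate $\mathcal V_{\rm zz}$ for $g<0$, $\Delta>0$, $b_c\neq0$ and $\eta\ll1$. This is the regime of the revivals found in Ref. [7]. The coefficient $\mu_e$ vanishes at $g_c=-b_c^2\Delta$. We define

$$m=\frac{g}{2g_c},\qquad \Omega^2=\alpha_cb_c^2\Delta,\qquad \omega_g=\sqrt{2|\mu_g|}=2\sqrt m\,\Omega .$$

The parameter $m$ is kept in a compact subset of $(0,1)\cup(1,\infty)$, on which the constants of this section may depend.

The classical equation is $\ddot Q=-\mu_eQ-\lambda Q^3$. Its solution is $Q_0\,{\rm cn}(\Omega t|m)$ for $m<1$ and $Q_0\,{\rm dn}(\sqrt m\,\Omega t|m^{-1})$ for $m>1$. The period is

$$T=\frac{\mathcal T(m)}\Omega,\qquad \mathcal T(m)=\begin{cases}4K(m),&m<1,\\ 2m^{-1/2}K(1/m),&m>1.\end{cases}\tag{4.2}$$

Here and below, $K$ and $E$ are the complete elliptic integrals as functions of the parameter. In physical units $\Omega=|b_c|\nu_{\rm dip}$.

By Appendix A, omitting the cubic and quartic terms of $G_s^0$ costs $O(\eta^{1/2})$. It thus suffices to know the linearized flow over one period.

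An initial momentum deviation is tangent to the orbit and returns unchanged. An initial deviation $\delta Q$ changes the period by $T'\delta Q$, where $T'=dT/dQ_0$ at fixed $\mu_e$. The force at the turning point is $-\Omega^2Q_0$. After one period, therefore,

$$\delta Q\to\delta Q,\qquad \delta P\to\delta P+2\omega_g\sigma\,\delta Q,\qquad \sigma=\frac{\Omega^2Q_0T'}{2\omega_g}.\tag{4.3}$$

From $\Omega^2=\mu_e+\lambda Q_0^2$ and $m=\lambda Q_0^2/(2\Omega^2)$ we obtain $Q_0\Omega'=2m\Omega$ and $Q_0m'=2m(1-2m)$. Hence $\sigma=\frac12\sqrt m\,[(1-2m)\,d\mathcal T/dm-\mathcal T]$. Using $dK/dm=[E-(1-m)K]/[2m(1-m)]$, this becomes

$$\sigma(m)=\begin{cases}\dfrac{(1-2m)E(m)-(1-m)K(m)}{\sqrt m\,(1-m)},&m<1,\\[3mm] \dfrac{2m-1}{2(m-1)}E(1/m)-K(1/m),&m>1.\end{cases}\tag{4.4}$$

Let $x=\delta Q\sqrt{\omega_g/h}$. After $n$ periods, the map (4.3) acts on the wave function as $e^{in\sigma x^2}$. At a nearby time the classical momentum is $-\Omega^2Q_0(t-nT)$, which adds the factor $e^{-i\sqrt2\gamma(t-nT)x}$, with $\gamma^2=\Omega^4Q_0^2/(2h\omega_g)$.

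The initial density is $\pi^{-1/2}e^{-x^2}$ up to $O(\eta^{1/2})$. Averaging the two factors over it gives, for fixed $n$ and $|t-nT|\le T/2$,

$$\boxed{\ \mathcal V_{\rm zz}(t)=\frac1{(1+n^2\sigma^2)^{1/4}}\exp\left[-\frac{\gamma^2(t-nT)^2}{2(1+n^2\sigma^2)}\right]+O(\eta^{1/2}).\ }\tag{4.5}$$

To check the error, put $\delta=\varepsilon(t-nT)$. We have neglected $O(\delta)$ in the linearized flows and $O(\delta^2\eta^{-1/2})$ in the displacement. The Gaussian overlap and its derivatives are bounded by $Ce^{-\delta^2/(C\eta)}$. Both corrections are therefore $O(\eta^{1/2})$.

The same calculation applies when $\varrho$ is a thermal state of the harmonic well at $Q_0$, with fixed occupation $\bar n$. Put $\theta_n=n\omega_gT$. By Mehler's formula, the diagonal of $\varrho\,U_g^{0\dagger}$ is a Gaussian with weight $1/z_n$, up to a phase, and complex variance $c_n/2$, where

$$z_n=1+\bar n-\bar ne^{i\theta_n},\qquad c_n=\frac{1+\bar n+\bar ne^{i\theta_n}}{z_n}.$$

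The Gaussian integral then yields

$$\mathcal V_{\rm zz}(t)=\frac{\exp\left[-\frac12\gamma^2(t-nT)^2\,{\rm Re}\,\frac{c_n}{1-in\sigma c_n}\right]}{|z_n|\,|1-in\sigma c_n|^{1/2}}+O(\eta^{1/2}).\tag{4.6}$$

The functional form of Eq. (4.5) is the one known for a single anharmonic degree of freedom [12,13]. Equation (3.20) shows that it governs the interacting crystal, and Eqs. (4.2) and (4.4) fix its parameters. The ground-state signal differs from the harmonic one in four respects.

*The revivals survive at the instability.* At $g=g_c$ the harmonic period is infinite. Here $m=1/2$, so that

$$T=\frac{4K(1/2)}{\Omega}\simeq\frac{7.416}\Omega,\qquad |\sigma|=\sqrt2K(1/2)\simeq2.622 .$$

The first revival of $\mathcal V_{\rm zz}$ has height $0.597$ for every $N$. The period diverges instead at $g=2g_c$, logarithmically, where the initial point lies on the separatrix. The limiting heights vanish there as $|1-m|^{1/2}$.

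*The harmonic formula fails at leading order.* Take any quench from zigzag to linear, $0<m<1/2$. Let $h\to0$ at fixed $m$, with $h^{2/3}\ll\Delta\ll h^{1/3}$. Then $\mathcal V(T)\to(1+\sigma^2)^{-1/4}>0$.

The harmonic period $T_{\rm h}=2\pi/(\Omega\sqrt{1-2m})$ is strictly longer than $T$, because $4K(m)<2\pi/\sqrt{1-m}$. At $t=T$ the harmonic wave packet is thus displaced from its initial position by a finite fraction of $Q_0$. Its width is only $O(\eta^{1/2}Q_0)$, so the harmonic visibility tends to zero. Weaker quenches do not remove the discrepancy, since the ratio $\lambda Q_0^2/\mu_e=2m/(1-2m)$ stays fixed.

*The axial modes follow adiabatically.* For these quenches, a harmonic expansion about the linear chain assigns $\sum_k\omega_k\zeta_k^2Q_0^4/(2h)$ quanta to the axial modes, which modulate the revivals. This modulation is absent from Eq. (3.21), since $\beta_k=0$ for axial modes.

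*The heights are universal.* For $h^{2/3}\ll\Delta\ll h^{1/3}$ they depend only on $n$ and $g/g_c$.

As an example, take the three $^9{\rm Be}^+$ ions of Ref. [7], with $g=-0.005$ and $\Delta=0.025$, so that $m=0.15$. The formulas give $T=5.2\ \mu$s, compared with $T_{\rm h}=6.0\ \mu$s. The first peak of $\mathcal V_{\rm zz}$ has height $0.84$ and a width of about $0.1\ \mu$s. Only the transverse centre-of-mass mode contributes to $\mathcal V_{\rm st}$, with $\beta^2\simeq0.07$, whereas the harmonic expansion puts about four quanta into the breathing mode. These are leading-order values, since the constant in Eq. (3.20) has not been evaluated.

## V. Conclusions

The Ramsey visibility of an ion crystal quenched near the linear-zigzag transition has been derived from the full Coulomb Hamiltonian. The result holds on both sides of the instability and at the critical point, for the anharmonic ground state and for thermally occupied modes. It corrects the revival times and heights of the harmonic theory at leading order. A quench to $g=g_c$ offers a direct test, since the harmonic period is infinite there while the revival found here is pronounced.

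The bound applies to a fixed number of ions and a fixed number of soft-mode periods. It assumes a continuous transition and does not address the thermodynamic limit. Extending it to Doppler temperatures would require estimates uniform in the occupation numbers.

## Appendix A: Moments of the zigzag mode

We show that for every product $\mathcal W$ of $j$ factors $\hat q$ or $\hat p$,

$$\|\mathcal W\,U_s^0(\tau)\chi(0)\|\le C\kappa^j .\tag{A1}$$

We use a result of Nelson [18, Sec. 6]. Let $L_1,\dots,L_d$ be symmetric operators on a common invariant domain, such that the $iL_a$ span a Lie algebra. Put $A=1+\sum_aL_a^2$. Then every polynomial $\mathcal P$ of degree at most $2j$ in the $L_a$ satisfies $\|\mathcal P\chi\|\le C\|A^j\chi\|$.

We choose, on Schwartz space, the six operators

$$\hat p/\sqrt2,\quad \tfrac12(\lambda\eta)^{1/2}\hat q^2,\quad \eta^{1/2}\hat q,\quad \eta^{1/2},\quad \hat q,\quad 1 .$$

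Their structure constants do not depend on $\eta$. Applying Nelson's result to the direct sum over $\eta\in(0,1]$ shows that $C$ does not depend on $\eta$ either.

The difference $G_s^0-A$ is a combination of $1$, $\hat q^2$ and $\eta^{1/2}\hat q^3$ with bounded coefficients. Hence $[A,G_s^0]$ is a combination of $\hat q\hat p+\hat p\hat q$ and $\eta^{1/2}(\hat q^2\hat p+\hat p\hat q^2)$. It has degree two in the $L_a$, so $[A^j,G_s^0]$ has degree $2j$.

The quartic evolution preserves Schwartz space, and

$$\frac d{d\tau}\|A^j\chi\|\le\|[A^j,G_s^0]\chi\|\le C\|A^j\chi\| .$$

Initially $\|A^j\chi\|\le C\kappa^{2j}$, by the moment assumption and $\eta\le\kappa^{-6}$. Gronwall's inequality preserves this bound up to $\tau_0$. Equation (A1) follows from $\|\mathcal W\chi\|^2\le\|\mathcal W^\dagger\mathcal W\chi\|\le C\|A^j\chi\|$.

## Appendix B: Estimate of the remainder

We may assume $\varepsilon\kappa\le1$, since otherwise Eq. (3.15) is trivial. By Eq. (A1), an operator acting on $\chi^0$ can be estimated by counting each $\hat X$ as $\kappa$ and each $\hat Y$ as $1$. Because $\eta^{1/2}\kappa\le1$, polynomials in $Z_s+\eta^{1/2}\hat Z$ count as $1$, and so do polynomially bounded functions of the positions.

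The operators $B_s$, $S$ and $\dot S$ are then $O(1+\varepsilon^{1/2}\kappa)$. Commutation with $G_s^0$ maps $\hat X$ to a sum of terms $\hat X(\eta^{1/2}\hat q)^j$ with $j\le2$. Thus $[G_s^0,S]$ obeys the same bound. The first term on the right of Eq. (3.14) and $\varepsilon S\chi^0$ are therefore $O(\varepsilon+\varepsilon^2\kappa^2)$. The counting rule also applies to $(1+\varepsilon S)\chi^0$.

The operator $\mathcal R_s$ has three contributions.

1. Replacing $X_s$ by $\bar X_s$ in $G_s^0$ and $B_s$ gives $O(\varepsilon^2\kappa^2)$, by Eqs. (3.8) and (3.11).

2. The terms of Eq. (3.5) containing $\Lambda$, $\ell_s$ and $W_3$ produce terms with a factor $Y_s=O(\varepsilon^{3/2})$. These are $O(\varepsilon^{3/2}\kappa)$, $O(\varepsilon^2\kappa^2)$ and $O(\varepsilon^2)$, respectively.

3. The second-order Taylor remainder of $\varepsilon R_s$ involves second derivatives at points where $Y$ counts as $\varepsilon^{3/2}+\eta^{1/2}$. By Eq. (3.7),
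$$\partial_Y^2R_s=O(1),\qquad \partial_X\partial_YR_s=O(\eta^{1/2}+\varepsilon^{1/2}),\qquad \partial_X^2R_s=O(\eta+\varepsilon).$$
This contribution is $O(\varepsilon+\varepsilon^{3/2}\kappa+\varepsilon^2\kappa^2)$.

Since $2\varepsilon^{3/2}\kappa\le\varepsilon+\varepsilon^2\kappa^2$, the sum is $O(\varepsilon+\varepsilon^2\kappa^2)$.

It remains to restore the true potential. Multiply the approximate solution by a smooth, reflection-symmetric function $\Theta(Q,w)$. It equals one near the chain and is supported where the potential was not modified. The product lies in the domain of the true $H_s$.

The new errors come from $1-\Theta$ and from $[H_s,\Theta]/(h\varepsilon)$. The latter is $\varepsilon^{-1}$ times an operator of first order in the momenta with bounded coefficients. Both are supported where $|Q|+|w|$ exceeds a fixed constant $r'$. There we may insert the factor $[(|Q|+|w|)/r']^j\ge1$, which counts as $\varepsilon^j$. Taking $j=2$ bounds these errors by $C\varepsilon$.

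## Appendix C: Ground state of the crystal

Here we set $\Delta=0$, so that $\varepsilon=\varepsilon_g$ and $\kappa=1$. The Dirichlet region is $|Q|,|z|<r_0$, with $r_0$ small and fixed, and contains the support of $\Theta$.

We use the harmonic approximation theorem for nondegenerate wells [19,20]. For Planck constant $h$, the low eigenvalues equal their harmonic values up to $O(h^{3/2})$. The ground state of a single well is Gaussian up to $O(h^{1/2})$, and eigenfunctions decay exponentially away from the wells. In a symmetric double well the lowest doublet has an exponentially small splitting, and its sum is concentrated in one well up to exponentially small terms.

Let $h\varepsilon\,e_j$, $j\ge0$, be the eigenvalues of $H_g^{\rm zz}$ measured from its potential minimum. The $e_j$ are the eigenvalues of $G_g^0$. They are simple and depend continuously on the single parameter $g/h^{2/3}$, with harmonic limits at $\pm\infty$. It follows that:

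- $e_0,\dots,e_3$ are bounded, and $e_{j+2}-e_j\ge c_0>0$ for $j=0,1$;
- $\varphi_0$ for $g\ge0$, and $\varphi_R$ for $g<0$, satisfy the moment condition of Sec. III B;
- for $g<0$, $e_1-e_0\le Ce^{-1/(C\eta)}$.

**Approximate eigenstates.** Put $E_0=V_g(Q_*,w_*)+\frac h2\sum_k\omega_k$ and

$$\mathcal J\varphi=\Theta\,\mathcal D(Z_g)(1+\varepsilon S)(\varphi\otimes|0\rangle).$$

For $s=g$, all operators in Eq. (3.14) are independent of time. For $\varphi$ with bounded moments, that equation gives

$$(H_g-E_0)\mathcal J\varphi=h\varepsilon\,\mathcal JG_g^0\varphi+O(h\varepsilon^2).\tag{C1}$$

For $g\ge0$, $\mathcal J\varphi_0$ is therefore an even approximate eigenstate.

For $g<0$, let $\varphi_L=(\varphi_0-\varphi_1)/\sqrt2$. Then

$$G_g^0\varphi_R=\tfrac12(e_0+e_1)\varphi_R-\tfrac12(e_1-e_0)\varphi_L .$$

The vectors $\mathcal J\varphi_L$ and $\Pi\mathcal J\varphi_R$ differ through the terms $\varepsilon S$, a shift $O(\varepsilon^2\eta^{-1/2})$ of $\hat q$, and a shift $O(\varepsilon^{3/2}\eta^{-1/2})$ of $\hat u$. Their distance is at most $C\varepsilon\eta^{-j}$ for some fixed $j$. The factor $e_1-e_0$ absorbs this power of $\eta$. Thus $(1\pm\Pi)\mathcal J\varphi_R/\sqrt2$ solve the eigenvalue equation at $E_0+h\varepsilon e_{0,1}$ up to $O(h\varepsilon^2)$.

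Their norms are $1+O(\varepsilon)$. Indeed, the overlap of $\varphi_R$ with a shifted $\varphi_L$ vanishes at zero shift, and its derivative is $O(\eta^{1/2})$ by the commutator argument of Eq. (3.18).

**Gap.** Let $z_*(Q)$ minimize $V_g$ at fixed $Q$, and put $U(Q)=V_g(Q,z_*(Q))$. Then $|z_*'|\le C|Q|$, and $U$ is an even analytic function with

$$U=U(0)+\tfrac12\mu_gQ^2+\tfrac14\lambda Q^4+O(Q^6).$$

Fix a small $\theta>0$, and then choose $r_0$ small. In the coordinates $Q$ and $z-z_*(Q)$, the kinetic energy is at least

$$\tfrac12(1-\theta)P^2+\tfrac12(1-CQ^2/\theta)\pi^2 .$$

We add $V_g-U$ to the second term and apply the harmonic approximation at fixed $Q$. Since $\Lambda_{kk}=0$, the zero-point energy has no term linear in $Q$. The gap is of order $h$, and the ground state is within $O(|Q|+|g|+h^{1/2})$ of $|0\rangle$. This operator is therefore bounded below by

$$\frac h2\sum_k\omega_k+c_1h\,(1-|0\rangle\langle0|)-Ch(Q^2+|g|+h^{1/2}),$$

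with $c_1>0$.

Let $\tilde H=P^2/2+\tilde U$, where $\tilde U=\frac\lambda4(Q^2-Q_*^2)^2$ for $g<0$ and $\tilde U=\frac12\mu_gQ^2+\frac14\lambda Q^4$ for $g\ge0$. As a function of $Q^2$, $U$ has second derivative at least $(1-\theta)\lambda/2$. Hence $U-\min U\ge(1-\theta)\tilde U$. Also $ChQ^2\le\theta\tilde U+C'h\varepsilon^2$. Together these give

$$H_g\ge E_0+(1-2\theta)\tilde H+c_1h\,(1-|0\rangle\langle0|)-Ch\varepsilon^{3/2}.\tag{C2}$$

The four lowest eigenvalues of $\tilde H$ are $h\varepsilon[e_j+o(1)]$, because $Q_*^2=Q_0^2[1+O(g)]$. Choose $\theta$ such that $2\theta e_3\le c_0/2$. By the min-max principle, the second eigenvalue of $H_g$ in the sector of parity $(-1)^j$ exceeds $E_0+h\varepsilon(e_j+c_0/4)$, for $j=0,1$.

Each approximate eigenstate has residual $O(h\varepsilon^2)$. It is therefore within $O(\varepsilon)$ of the lowest eigenstate of its sector, with a suitable choice of phase. This proves the statement of Sec. III B.

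## Appendix D: Coefficients for three ions

The linear chain has positions $(-a_0,0,a_0)$, with $a_0^3=5/4$. The squared axial frequencies are $1$, $3$ and $29/5$. The squared transverse frequencies are $\alpha$, $\alpha-1$ and $\alpha-12/5$, with $\alpha=\nu_y^2/\nu_x^2$. Thus $\alpha_c=12/5$, and the unique soft mode is $b=(-1,2,-1)/\sqrt6$.

The stiff frequencies are rational multiples of $1$, $\sqrt3$, $\sqrt{145}$, $\sqrt{15}$ and $\sqrt{35}$. They are rationally independent, so the nonresonance condition holds.

By symmetry, only the breathing mode couples to $Q^2$. With the outer ions at $\pm a$ and $a=a_0+\delta a$,

$$\begin{aligned}V_c&=a^2+\frac1{2a}+\frac65Q^2+\frac2{\sqrt{a^2+3Q^2/2}}+{\rm const}\\&=3\,\delta a^2+\frac{9\,\delta a\,Q^2}{2a_0^4}+\frac{27Q^4}{16a_0^5}+\dots\end{aligned}$$

Minimizing over $\delta a$ gives $\lambda=27/(25a_0^2)\simeq0.9307>0$, in agreement with Ref. [10].

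## References

[1] H. T. Quan, Z. Song, X. F. Liu, P. Zanardi, and C. P. Sun, Phys. Rev. Lett. **96**, 140604 (2006).

[2] S. Fishman, G. De Chiara, T. Calarco, and G. Morigi, Phys. Rev. B **77**, 064111 (2008).

[3] G. De Chiara, T. Calarco, S. Fishman, and G. Morigi, Phys. Rev. A **78**, 043414 (2008).

[4] J. D. Baltrusch, C. Cormick, G. De Chiara, T. Calarco, and G. Morigi, Phys. Rev. A **84**, 063821 (2011).

[5] W. Li and I. Lesanovsky, Phys. Rev. Lett. **108**, 023003 (2012).

[6] M. Mallweger *et al.*, arXiv:2507.23631.

[7] J. D. Baltrusch, C. Cormick, and G. Morigi, Phys. Rev. A **86**, 032104 (2012), arXiv:1206.4171.

[8] J. D. Baltrusch, C. Cormick, and G. Morigi, Phys. Rev. A **87**, 032116 (2013), arXiv:1301.3646.

[9] A. Retzker, R. C. Thompson, D. M. Segal, and M. B. Plenio, Phys. Rev. Lett. **101**, 260504 (2008).

[10] J. Zhang, B. T. Chow, S. Ejtemaee, and P. C. Haljan, arXiv:2206.00490.

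[11] M.-J. Hwang, B.-B. Wei, S. F. Huelga, and M. B. Plenio, arXiv:1904.09937.

[12] S. Lerma-Hernández, J. Chávez-Carlos, M. A. Bastarrachea-Magnani, L. F. Santos, and J. G. Hirsch, arXiv:1710.05937.

[13] M. Kloc *et al.*, arXiv:2010.07750.

[14] A. Gambassi and P. Calabrese, arXiv:1012.5294.

[15] B. Sciolla and G. Biroli, arXiv:1108.5068.

[16] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

[17] J. Wachsmuth and S. Teufel, Phys. Rev. A **82**, 022112 (2010).

[18] E. Nelson, Ann. Math. **70**, 572 (1959).

[19] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); Ann. Math. **120**, 89 (1984).

[20] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
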